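\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\ii{{\bf i}}
\def\e{\epsilon}
\def\g{\gamma}
\def\k{\kappa}
\def\d{\partial}
\def\h{\mathfrak h}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cW{{\cal W}}
\def\cC{{\cal C}}

\begin{document}

\begin{center}
{\Large\bf Legendrian Boundaries and Walls\\ in Four-Dimensional Supergravity}
\vskip 4mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the half-supersymmetric boundary conditions of four-dimensional ${\cal N}=1$ supergravity with chiral and vector multiplets, for arbitrary K\"ahler potential, superpotential, gauge kinetic function and Fayet-Iliopoulos terms. They are labelled by a gauge subalgebra, a Chern-Simons level and an invariant Legendrian submanifold of the circle bundle over the scalar manifold. We prove their local supersymmetry to all orders in the fermions and derive them from a purely bosonic boundary action. We also show that there are no other conditions of lowest derivative order with a dynamical induced metric. This extends Bilal's Lagrangian boundary conditions for rigid sigma-models to gauge fields and supergravity. His boundary potential becomes the phase of the supersymmetry projector, and single-valuedness of this phase is a Bohr-Sommerfeld condition. Finally, we obtain supersymmetric matching conditions, again exact in the fermions, for any number of different supergravities meeting on a wall.
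\end{abstract}

\tableofcontents

\section{Introduction and summary}

Supersymmetric boundary conditions often have a simple description in the geometry of the scalar manifold. The best known examples are the Lagrangian branes of two-dimensional sigma-models \cite{HIV}. In four dimensions, boundary terms for rigid supersymmetry were given in \cite{BvNrigid}, and the general ${\cal N}=1$ sigma-model was treated by Bilal \cite{Bilal}. He found that the variational principle confines the boundary values of the scalars to a Lagrangian submanifold $L$, tied to a real boundary potential $B$, and that the superpotential remains free. He also constructed junctions between different sigma-models. The extension to gauge fields and to supergravity was left open.

Later work on rigid theories classified the compensating boundary actions and related them to supercurrent multiplets \cite{DKS}. Lagrangian boundary conditions in three dimensions were studied in \cite{OY}. Boundary conditions that reduce the gauge group to a subgroup are familiar from ${\cal N}=4$ Yang-Mills theory \cite{GW}. For local supersymmetry there are results on pure four-dimensional supergravity \cite{pure}, and on theories in three \cite{BP}, five \cite{BB,KO} and eleven \cite{Moss} dimensions. Closest to the present paper is the work of Belyaev and van Nieuwenhuizen \cite{BvN}. They found the off-shell supersymmetry induced on a boundary of ${\cal N}=1$ supergravity and showed that the local $U(1)$ R-symmetry is essential to it, but they deliberately imposed no boundary conditions. As far as we know, the boundary conditions of the general matter-coupled theory have not been determined. We do this here.

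To state the result, set $M_P=1$. Let $M$ be the scalar manifold, of complex dimension $n$, with K\"ahler potential $K$ and superpotential $W$. In supergravity $M$ carries a circle bundle ${\cal S}$ \cite{WB}. Its fibre angle $\alpha$ shifts by $\Im\varphi$ under $K\to K+\varphi+\bar\varphi$, $W\to e^{-\varphi}W$. Hence
\begin{equation}\label{contact}
\vartheta={\rm d}\alpha-\Im(K_i\,{\rm d}z^i)\ ,\qquad \cW=e^{i\alpha}e^{K/2}W
\end{equation}
are globally defined on ${\cal S}$. An immersed $n$-dimensional submanifold on which $\vartheta$ vanishes is called Legendrian. Consider triples $(\h,\Lambda,\ell)$, where $\h$ is a subalgebra of the gauge algebra $\mathfrak g$, $\Lambda\subset{\cal S}$ is a connected $\h$-invariant Legendrian submanifold, and $\ell$ is an invariant symmetric bilinear form on $\h$. We prove the following.

\begin{enumerate}
\item Each triple defines boundary conditions which, on solutions of the field equations, are preserved by half of the local supersymmetries. This holds to all orders in the fermions. No condition is put on $W$ or on the gauge kinetic function, and no reflection symmetry is needed.
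\item These conditions make the action
\begin{equation}\label{action}
S=S_{\rm bulk}+\int{\rm d}^3x\ e_{(3)}\,\big(\Theta+2\Re\cW\big)+S_{\rm CS}(\ell)
\end{equation}
stationary on solutions. Here $\Theta$ is the trace of the extrinsic curvature. No fermionic boundary term is needed. The action is supersymmetric on all configurations that obey the boundary conditions, whether or not they solve the field equations.
\item Every supersymmetric boundary condition of lowest derivative order with a free induced metric, in the sense of section~\ref{complete}, comes from such a triple.
\item Any number of different supergravities can be joined supersymmetrically on a wall, using a totally real Lagrangian cone in the product of their superconformal scalar manifolds. In particular, the Lagrangian junctions of \cite{Bilal} can be coupled to supergravity.
\end{enumerate}

In section 2 we reduce the superconformal multiplets to the boundary without imposing boundary conditions. In section 3 we write down the conditions and prove their supersymmetry. The main observation is that supersymmetry generates more conditions than the field equations can accept, and that for a Legendrian $\Lambda$ the extra ones are the equations of the auxiliary fields. Section 4 deals with the action. Section 5 contains the converse, the rigid limit and examples. Walls are treated in section 6. The spinor algebra is collected in the appendix. The whole analysis is classical, and all target space data are taken real-analytic.

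\section{Basic formalism and boundary multiplets}

\subsection{Conventions and the bulk theory}

We use the superconformal formulation in the conventions of \cite{FVP}, chapters 16 to 18; see also \cite{FKLMV}. This subsection lists the standard results we need. The signature is $(-+++)$, all spinors are Majorana, and $P_L=\frac12(1+\g_*)$. We write
\[
\ii=i\g_*\ ,
\]
and define the real dual of a two-form by $\g^{\mu\nu}{\star F}_{\mu\nu}=\ii\,\g^{\mu\nu}F_{\mu\nu}$.

The Weyl multiplet contains the vierbein, the gravitino $\psi_\mu$ and the $U(1)$ gauge field $\cA_\mu$. We set the dilatation gauge field to zero by a special conformal transformation, which acts on no other independent field. There are vector multiplets $(A_\mu^A,\lambda^A,D^A)$ and chiral multiplets $(X^I,\Omega^I,F^I)$, with $X^I=(X^0,z^i)$ and $\Omega^i=\chi^i$. Dilatations and $U(1)$ act by $\delta X^I=(\lambda_D+i\lambda_T)E^I$, where $E^I=(X^0,0)$. The theory is defined by
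\begin{equation}
N=-3|X^0|^2e^{-K/3}\ ,\qquad \cW=(X^0)^3W(z)\ ,\qquad f_{AB}(z)=r_{AB}+is_{AB}\ ,
\end{equation}
with $g_{i\bar\jmath}=K_{i\bar\jmath}$ and $r_{AB}$ positive. Subscripts $I,i$ denote derivatives. The gauge algebra acts by holomorphic vectors $k_A^I$, under which $N$ and $\cW$ are invariant and $f_{AB}$ is covariant. The moment maps ${\cal P}_A=iN_Ik^I_A$ include the Fayet-Iliopoulos terms. The bundle ${\cal S}$ is the surface $N=-3$, with $\alpha=\arg (X^0)^3$, and $\Im(N_I{\rm d}X^I)=\frac13N\vartheta$.

The supersymmetry and $S$-supersymmetry rules, with parameters $\e$ and $\eta$, include
\begin{align}
\delta e_\mu{}^{\underline\nu}&=\tfrac12\bar\e\g^{\underline\nu}\psi_\mu\ ,&
\delta\psi_\mu&=\big(\d_\mu+\tfrac14\omega_{\mu\nu\rho}\g^{\nu\rho}-\tfrac32\cA_\mu\ii\big)\e-\g_\mu\eta\ ,\nonumber\\
\delta X^I&=\tfrac1{\sqrt2}\bar\e P_L\Omega^I\ ,&
\delta P_L\Omega^I&=\tfrac1{\sqrt2}P_L\big(\g^\mu\cD_\mu X^I+F^I\big)\e+\sqrt2E^IP_L\eta\ ,\label{bulkrules}\\
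\delta A_\mu&=-\tfrac12\bar\e\g_\mu\lambda\ ,&
\delta\lambda&=\big(\tfrac14\g^{\mu\nu}\widehat F_{\mu\nu}+\tfrac12\ii D\big)\e\ .\nonumber
\end{align}
Here $\hat\d_\mu X=\d_\mu X-A_\mu^Ak_A$ and
\begin{gather*}
\omega_{\mu\nu\rho}=\omega_{\mu\nu\rho}(e)+\tfrac12\bar\psi_\mu\g_{[\nu}\psi_{\rho]}+\tfrac14\bar\psi_\nu\g_\mu\psi_\rho\ ,\\
\cD_\mu X^I=\hat\d_\mu X^I-i\cA_\mu E^I-\tfrac1{\sqrt2}\bar\psi_\mu P_L\Omega^I\ ,\qquad
\widehat F_{\mu\nu}=F_{\mu\nu}+\bar\psi_{[\mu}\g_{\nu]}\lambda\ .
\end{gather*}
The local symmetries close off shell. In the commutator of two supersymmetries, the diffeomorphism, supersymmetry and Yang-Mills parameters are $\xi^\mu=\frac12\bar\e_2\g^\mu\e_1$, $-\xi^\mu\psi_\mu$ and $-\xi^\mu A_\mu$.

Define $\nu$ by $P_L\nu=N_IP_L\Omega^I$, and put
\begin{gather}
\zeta=(r+\ii s)\lambda\ ,\qquad \Delta=rD-\tfrac1{\sqrt2}\Im\big(f_i\,\bar\chi^iP_L\lambda\big)\ ,\nonumber\\
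G_{\mu\nu}=r\widehat F_{\mu\nu}+s\,{\star\widehat F}_{\mu\nu}+\tfrac1{\sqrt2}\Re\big(f_i\,\bar\chi^i\g_{\mu\nu}P_L\lambda\big)\ .
\end{gather}
These three objects carry one lower gauge index, which we suppress. The auxiliary field equations are
\begin{align}
N\cA_\mu&=\Im(N_I\hat\d_\mu X^I)+\tfrac1{2\sqrt2}\bar\psi_\mu\ii\nu+\tfrac i4N_{I\bar J}\bar\Omega^IP_L\g_\mu\Omega^J+\tfrac38\,r\,\bar\lambda\g_\mu\ii\lambda\ ,\label{Aeq}\\
N_{I\bar J}F^I&=-\overline{\cW_J}+\tfrac12N_{II'\bar J}\,\bar\Omega^IP_L\Omega^{I'}+\tfrac14\overline{f_J}\,\bar\lambda P_R\lambda\ ,\label{Feq}\\
\Delta_A&={\cal P}_A\ .\label{Deq}
\end{align}
Poincar\'e supergravity is obtained by substituting their solution and choosing the gauge $N=-3$, $\nu=0$, $X^0>0$.

\subsection{Boundary supersymmetry}\label{bdysusy}

Space-time is the region $x^3\le0$. The index $m$ labels the boundary coordinates. The indices $a,b,c=0,1,2$ and $3$ on fields are flat. Let $S_\pm$ be the spaces of spinors with $\g^3u=\pm u$, and let $u_\pm$ be the corresponding projections. Both $\g^a$ and $\ii$ exchange $S_+$ and $S_-$, while $\tau^a=\ii\g^a$ preserves them. One has $\bar uu'=0$ if $u$ and $u'$ lie in the same space. Every linear map $S_+\to S_+$ has the form $w+v_a\tau^a$, and every map $S_+\to S_-$ has the form $w\,\ii+v_a\g^a$. We call $w$ the scalar part and $v_a$ the vector part.

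On the boundary we take $\e\in S_+$ and $\lambda_T=0$. We use the Lorentz rotations that move the normal, together with $\eta_+$, to impose there
\begin{equation}\label{gauge}
e_m{}^3=0\ ,\qquad \g^a\k_a=0\ ,\qquad{\rm where}\quad\k_a\equiv\psi_{a-}\ .
\end{equation}
To keep the first condition, each supersymmetry must be accompanied by a Lorentz rotation, which acts on any spinor as $\delta u=-\frac14(\bar\e\k^a)\g_a\g^3u$. Including it, one finds
\begin{equation}\label{dkappa}
\delta\k_a=\big(\tfrac12\widehat\Theta_{ab}\g^b-\tfrac32\cA_a\ii\big)\e-\g_a\eta_+\ ,\qquad
\widehat\Theta_{ab}=\omega_{ab3}-\tfrac12\bar\psi_{a+}\k_b=\widehat\Theta_{ba}\ .
\end{equation}
The compensating rotation, eq.~\eqref{dkappa} and the induced gravitino rule below are due to \cite{BvN}. We write $\widehat\Theta$ and $\widehat\Theta^\circ_{ab}$ for the trace and the traceless part.

Let $\delta_\e$ be the sum of the supersymmetry, the rotation and the $S$-supersymmetry with
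\begin{equation}\label{eta}
\eta=\big(\tfrac16\widehat\Theta+\tfrac12\cA_a\tau^a+\tfrac1{16}\,t\,\ii\big)\e\ ,\qquad t=\bar\k^a\ii\k_a\ .
\end{equation}
It preserves \eqref{gauge}. We show in the appendix that, on the boundary and off shell,
\begin{align}
\delta_\e e_m{}^a&=\tfrac12\bar\e\g^a\psi_{m+}\ ,&\delta_\e\psi_{m+}&=\check\nabla_m\e\ ,\nonumber\\
\delta_\e X^I&=\tfrac1{\sqrt2}\bar\e P_L\Omega^I\ ,&\delta_\e P_L\Omega^I&=\tfrac1{\sqrt2}P_L\big(\g^a\check D_aX^I+\check F^I\big)\e\ ,\label{rules}\\
\delta_\e A_m&=-\tfrac12\bar\e\g_m\lambda_+\ ,&\delta_\e\lambda_+&=\tfrac14\g^{ab}\check F_{ab}\,\e\ ,\nonumber
\end{align}
and
\begin{align}
\delta_\e\k_a&=\tfrac12\widehat\Theta^\circ_{ab}\g^b\e-\ii\big(\cA_a-\tfrac12\g_{ab}\cA^b\big)\e\ ,\label{rulek}\\
\delta_\e\zeta_-&=\tfrac12\big[\g^a\big(G_{a3}+\tfrac12\bar\k_a\zeta\big)+\ii\Delta\big]\e\ .\label{rulez}
\end{align}
The connection in $\check\nabla_m$ is built from $e_m{}^a$ and $\psi_{m+}$ only, and
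\begin{gather}
\check D_aX^I=\hat\d_aX^I-\tfrac1{\sqrt2}\bar\psi_{a+}P_L\Omega^I\ ,\qquad
\check F_{ab}=F_{ab}+\bar\psi_{[a+}\g_{b]}\lambda_+\ ,\nonumber\\
\check F^I=F^I+\cD_3X^I+\big(\tfrac13\widehat\Theta+\tfrac i8\,t\big)E^I\ .\label{Fcheck}
\end{gather}
Thus \eqref{rules} are the rules of three-dimensional ${\cal N}=1$ multiplets. Their second line is the local version of the boundary superfield of \cite{Bilal}.

By a {\it boundary transformation} we mean a combination of $\delta_\e$ with tangential diffeomorphisms and rotations, dilatations, $S$-supersymmetries $\eta\in S_-$ and Yang-Mills transformations. The parameters are extended into the bulk in any way.

The commutator of two boundary transformations is again one. Indeed, it is a local symmetry that preserves \eqref{gauge}, and its diffeomorphism is tangential because $\bar\e_2\g^3\e_1=0$. It remains to see that its parameters $\e_-$ and $\lambda_T$ vanish. Apply it to a neutral test multiplet with $E=X$, whose boundary values obey $\Im X=0$, $\Omega_+=0$ and $\Re\check F=0$. The first two conditions imply $\Im\delta X=0$ for every boundary transformation, and the three together imply $\delta\Omega_+=0$. Hence $\Im[\delta_1,\delta_2]X=0$. On the other hand this quantity equals $\lambda_TX-\frac1{2\sqrt2}\bar\e_-\ii\Omega$. Since $X$ and $\Omega_-$ are arbitrary, $\lambda_T=0$ and $\e_-=0$.

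The free parameters of the commutator depend on the fields only through $e_m{}^a$, $\psi_{m+}$ and $A_m$. For $\xi$, $\e$ and the Yang-Mills parameter this follows from the bulk algebra. The other parameters can be read off from the action on $e_m{}^a$ and $\psi_{m+}$, which transform among themselves.

\section{Boundary conditions and their supersymmetry}

\subsection{The conditions}

Fix a triple $(\h,\Lambda,\ell)$. Since $\vartheta$ does not vanish along the fibres and ${\rm d}\vartheta$ is proportional to the K\"ahler form, $\Lambda$ projects to an immersed Lagrangian submanifold $L\subset M$. Locally we can choose holomorphic coordinates in which $L$ is given by $\Im z^i=0$. We can then continue $\alpha|_L$ holomorphically and remove it by a K\"ahler transformation. In these {\it adapted coordinates}, the cone $\cC$ swept out by $\Lambda$ under dilatations is $\Im X^I=0$. The Legendrian condition says that $N_I$ and $K_i$ are real on $\cC$.

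Differentiating along $\cC$ gives $\Im N_{IJ}=-\Im N_{I\bar J}$. The left side is symmetric and the right side antisymmetric, so both vanish. The same holds for $K$, and one more derivative gives $\Im K_{ik\bar\jmath}=\Im K_{ij\bar k}$. For $A\in\h$ the vector $k_A^I$ is real on $\cC$, so that ${\cal P}_A$ is both real and imaginary. Hence, on $\cC$,
\begin{equation}\label{real}
N_I,\ N_{IJ},\ N_{I\bar J},\ g_{i\bar\jmath}\ \ {\rm are\ real},\qquad \Im K_{ij\bar k}\ \ {\rm is\ totally\ symmetric},\qquad {\cal P}|_\h=0\ .
\end{equation}
The symbol $|_\h$ means that a lower gauge index is restricted to $\h$.

We impose the Dirichlet conditions
\begin{equation}\label{D}
\begin{gathered}
\k_a=0\ ,\qquad \Im X^I=0\ ,\qquad \Omega^I_+=0\ ,\\
A_m\in\h\ ,\qquad\lambda_+\in\h\ ,\qquad(\zeta_-+\ii\,\ell\lambda_+)|_\h=0\ ,
\end{gathered}
\end{equation}
and the Neumann conditions
\begin{equation}\label{N}
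\widehat\Theta^\circ_{ab}=0\ ,\qquad\Re\check F^I=0\ ,\qquad\big(G_{a3}+\ell\,{\star\widehat F}_{a3}\big)\big|_\h=0\ .
\end{equation}
Yang-Mills parameters are now required to lie in $\h$ on the boundary. This is compatible with the commutators, since $A_m\in\h$.

With $\sigma=s+\ell$ on $\h$, the last condition in \eqref{D} reads
\begin{equation}\label{gaugino}
(r\lambda_-)|_\h=-\ii\,\sigma\lambda_+\ .
\end{equation}
As $\bar u\g_au'$ is antisymmetric in $u$ and $u'$, the Dirichlet conditions imply
\begin{equation}\label{bilinears}
\bar\Omega^I\tau_a\Omega^J=0\ ,\qquad N_{I\bar J}\bar\Omega^I\g_a\Omega^J=0\ ,\qquad
r\,\bar\lambda\tau_a\lambda=-2\sigma\,\bar\lambda_+\g_a\lambda_+=0\ .
\end{equation}
They also imply that $\hat\d_aX^I$ and $\check D_aX^I$ are real and that $\nu_+=0$. So every term on the right of \eqref{Aeq} vanishes for $\mu=a$. Together with \eqref{Deq} and \eqref{real}, this shows that the Dirichlet conditions and the auxiliary field equations give
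\begin{equation}\label{extra}
\cA_a=0\ ,\qquad\Delta|_\h=0\ .
\end{equation}

\subsection{Supersymmetry to all orders}\label{closure}

Suppose that \eqref{D} holds. By \eqref{rules}, $\delta_\e X^I$ is real, and $\delta_\e A_m$ and $\delta_\e\lambda_+$ lie in $\h$. Three spinor conditions remain, and we denote any of them by $\Xi=0$. Their variations are \eqref{rulek} and
\begin{equation}\label{dXi}
\delta_\e\Omega^I_+=\tfrac1{\sqrt2}(\Re\check F^I)\,\e\ ,\qquad
\delta_\e(\zeta_-+\ii\,\ell\lambda_+)|_\h=\tfrac12\big[\g^a\big(G_{a3}+\ell\,{\star\widehat F}_{a3}\big)+\ii\Delta\big]\big|_\h\,\e\ .
\end{equation}
These vanish exactly when \eqref{N} and \eqref{extra} hold. Therefore $\delta_\e$ preserves the Dirichlet conditions on every configuration that obeys \eqref{D}, \eqref{N} and the auxiliary field equations. The other boundary transformations preserve \eqref{D} without any further condition, because $E^I$ and the $k_A^I$ with $A\in\h$ are tangent to $\cC$.

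We now show that the Neumann conditions are preserved. Take a solution of all field equations that obeys \eqref{D} and \eqref{N}. A commutator of boundary transformations is a boundary transformation, so on this solution
\begin{equation}\label{comm}
[\delta_1,\delta_2]\,\Xi=0\ .
\end{equation}

Suppose first that $\delta_1$ contains no supersymmetry $\delta_\e$. Then $\delta_1\Xi$ vanishes identically on \eqref{D}, so $\delta_\e\delta_1\Xi=0$. By \eqref{comm}, $\delta_1\delta_\e\Xi=0$. The left sides of \eqref{N} are components of $\delta_\e\Xi$, so $\delta_1$ annihilates them.

Now let both transformations be supersymmetries, and write $\delta_\e\Xi={\cal M}\e$. Then \eqref{comm} reads $(\delta_1{\cal M})\e_2=(\delta_2{\cal M})\e_1$. The right side contains no derivative of $\e_1$, so neither does the left side. In two-component notation we therefore have
\begin{equation}
(\delta_1{\cal M})_{\alpha\beta}=T_{\alpha\beta\g}\,\e_1^\g\ ,\qquad T_{\alpha\beta\g}=-T_{\alpha\g\beta}\ .
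\end{equation}
The variation $\delta_1$ preserves \eqref{D} and the field equations, and hence also their consequences \eqref{extra}. By \eqref{rulek} and \eqref{dXi}, $\delta_1{\cal M}$ then has only a scalar part for $\Xi=\Omega_+^I$, and only a vector part in the other two cases.

A scalar part is antisymmetric in $\alpha\beta$. In that case $T$ is totally antisymmetric in three two-valued indices, and vanishes. A vector part is symmetric in $\alpha\beta$. In that case $T$ is symmetric in its first pair of indices and antisymmetric in its last pair, and again vanishes. Thus $\delta_1{\cal M}=0$, and the Neumann conditions are supersymmetric. We have made no expansion in the fermions.

\subsection{The conditions in Poincar\'e supergravity}

Since $\nu_+=0$ and $X^0$ is real on the boundary, the Poincar\'e gauge can be reached by boundary transformations. For the same reason, the Poincar\'e supersymmetry with $\e\in S_+$ is a boundary transformation: it is $\delta_\e$ together with the $\eta_-$ that maintains $\nu_-=0$.

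Contract \eqref{Feq} with $\overline{E^J}$. This gives $N_IF^I=-3\overline\cW+\frac12N_{IJ}\bar\Omega^IP_L\Omega^J$. The last term is imaginary by \eqref{real} and \eqref{D}. In the Poincar\'e gauge $\Re(N_I\cD_3X^I)=0$, so \eqref{Fcheck} gives $N_I\Re\check F^I=-3\Re\cW-\widehat\Theta$. The conditions on the gravity and chiral multiplets thus become
\begin{equation}\label{poincare}
\begin{gathered}
\psi_{a-}=0\ ,\qquad \Theta_{ab}+\tfrac12\bar\psi_{(a}\g_{b)}\psi_3=-\eta_{ab}\Re\cW\ ,\\
\Im z^i=0\ ,\qquad\chi^i_+=0\ ,\qquad\Re\big(F^i+\cD_3z^i\big)=0\ ,
\end{gathered}
\end{equation}
where $\Theta_{ab}=\omega_{ab3}(e)$ is the extrinsic curvature and $\eta_{ab}$ is the flat metric. The conditions on the vector multiplets keep their form. In this gauge \eqref{Feq} gives, with $\nabla_iW=W_i+K_iW$,
\begin{equation}\label{Fi}
g_{j\bar\imath}F^j=-e^{K/2}\,\overline{\nabla_iW}+\tfrac12K_{jk\bar\imath}\,\bar\chi^jP_L\chi^k+\tfrac14\overline{f_i}\,\bar\lambda P_R\lambda\ .
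\end{equation}

Half of the components of $\psi_a$, $\chi$ and $\lambda$ are removed. There is one Neumann condition for each unconstrained boundary value of the induced metric, of $z$ and of $A_m$, and it can be solved for the corresponding normal derivative.

\section{The bulk plus boundary action}

\subsection{Stationarity}

We now work in Poincar\'e supergravity. Only terms with derivatives contribute to the boundary variation. In the Lagrangian of \cite{FVP,FKLMV} they are
\begin{align}
e^{-1}{\cal L}={}&\tfrac12R(e)-\tfrac12\bar\psi_\mu\g^{\mu\nu\rho}\nabla_\nu\psi_\rho-g_{i\bar\jmath}\,\hat\d_\mu z^i\hat\d^\mu\bar z^j
-\tfrac14F_{\mu\nu}\big(rF^{\mu\nu}+s\,{\star F}^{\mu\nu}\big)\nonumber\\
&-\tfrac12r\,\bar\lambda\g^\mu\nabla_\mu\lambda+\tfrac14(\hat\d_\mu s)\,\bar\lambda\ii\g^\mu\lambda+\tfrac14r\,F_{\nu\rho}\,\bar\psi_\mu\g^{\nu\rho}\g^\mu\lambda\nonumber\\
&+\Big[-\tfrac12g_{i\bar\jmath}\,\bar\chi^j\g^\mu\nabla_\mu P_L\chi^i+\tfrac1{\sqrt2}g_{i\bar\jmath}\,\hat\d_\nu\bar z^j\,\bar\psi_\mu\g^\nu\g^\mu P_L\chi^i\nonumber\\
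&\qquad-\tfrac1{4\sqrt2}f_i\,F_{\mu\nu}\,\bar\chi^i\g^{\mu\nu}P_L\lambda+{\rm h.c.}\Big]+\ldots\label{lag}
\end{align}
Here $\nabla$ contains $\omega(e)$ and the K\"ahler, Christoffel and gauge connections. The dots are the potential, the mass and mixing terms and the four-fermion terms. This defines $S_{\rm bulk}$ in \eqref{action}. The Chern-Simons action of the $\h$-valued field $A_m$ is normalized by $\delta S_{\rm CS}=-\int{\rm d}^3x\,e_{(3)}\,\ell(\delta A_a,{\star F}^{3a})$.

We vary all fields subject to $e_m{}^3=0$ and the Dirichlet conditions. We will show that the boundary term in $\delta S$ is exactly
\begin{align}
\theta=\int{\rm d}^3x\,e_{(3)}\Big\{&\big[(\widehat\Theta+2\Re\cW)\eta^{ab}-\widehat\Theta^{ab}\big]\,e_a{}^m\delta e_{mb}-2g_{i\bar\jmath}\Re\big(F^j+\cD_3z^j\big)\,\delta z^i\nonumber\\
&-\big(G^{3a}+\ell\,{\star\widehat F}^{3a}\big)\,\delta A_a\Big\}\ .\label{theta}
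\end{align}
Its vanishing for all such variations is equivalent to the Neumann conditions.

\paragraph{The fermions $\psi$ and $\chi$.} Their kinetic terms give $\bar\psi_a\g^{a3b}\delta\psi_b$ and $g_{i\bar\jmath}\bar\chi^j\g^3\delta\chi^i$. Each pairs two spinors of the same space $S_\pm$, and so vanishes.

\paragraph{The vierbein.} Replace $\omega(e)$ by $\omega$ in $R$, in the gravitino kinetic term and in $\Theta$. This changes the action only by bulk terms without derivatives, because the part of $\frac12R$ linear in the contorsion is a total derivative that cancels the change of $\Theta$. In this part of the action, the bulk terms with $\delta\omega$ vanish since $\omega$ solves its own field equation. The boundary terms with $\delta\omega$ cancel between $\frac12R$ and $\omega_a{}^{a3}$. What remains is the explicit vierbein variation of $e_{(3)}(e_a{}^m\omega_m{}^{a3}+2\Re\cW)$, which is the first term of \eqref{theta}.

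The kinetic terms of $\chi$ and $\lambda$ contain only $\omega_{[\mu\nu\rho]}(e)$. Its variation gives boundary terms proportional to $g_{i\bar\jmath}\bar\chi^i\g^{3ab}\chi^j$ and $r\bar\lambda\g^{3ab}\lambda$. These vanish by \eqref{bilinears}, since $\g^{3ab}$ is proportional to $\varepsilon^{abc}\tau_c$.

\paragraph{The gaugini and the scalars.} The gaugino condition depends on $z$, so these fields must be varied together. The first two terms in the second line of \eqref{lag} give
\[
-\tfrac12r\big(\bar\lambda_-\delta\lambda_+-\bar\lambda_+\delta\lambda_-\big)+\tfrac14\delta s\,\big(\bar\lambda_+\ii\lambda_+-\bar\lambda_-\ii\lambda_-\big)\ .
\]
Insert \eqref{gaugino} and its variation, $(r\delta\lambda_-)|_\h=-(\delta r\,\lambda_-+\ii\,\delta s\,\lambda_++\ii\sigma\,\delta\lambda_+)|_\h$. The terms with $\delta\lambda_+$ cancel, and the rest is
\[
-\tfrac14\bar\lambda(\delta r+\ii\,\delta s)\lambda=-\tfrac12\Re(f_i\,\bar\lambda P_L\lambda)\,\delta z^i\ .
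\]
The K\"ahler connection does not contribute, because $\Im(K_i\delta z^i)=0$. The other contributions come from the scalar kinetic term, the gravitino coupling, the Christoffel connection and the boundary action. The full coefficient of $\delta z^i$ is
\[
-2g_{i\bar\jmath}\Re\hat\d_3z^j+\tfrac1{\sqrt2}g_{i\bar\jmath}\,\bar\psi_3\chi^j-\Re\big(K_{ik\bar\jmath}\,\bar\chi^jP_L\chi^k\big)+2e^{K/2}\Re\nabla_iW-\tfrac12\Re\big(f_i\,\bar\lambda P_L\lambda\big)\ .
\]
The bilinear $\bar\chi^jP_L\chi^k$ is imaginary, so \eqref{real} lets us replace $K_{ik\bar\jmath}$ by $K_{jk\bar\imath}$. By \eqref{Fi}, the result is the second term of \eqref{theta}.

\paragraph{The gauge fields.} The coefficient of $\delta A_a\in\h$ is
\[
-rF^{3a}-\sigma\,{\star F}^{3a}-\tfrac1{\sqrt2}\Re\big(f_i\,\bar\chi^i\g^{3a}P_L\lambda\big)+\tfrac12r\,\bar\psi_\mu\g^{3a}\g^\mu\lambda\ .
\]
For $Y_{\mu\nu}=\widehat F_{\mu\nu}-F_{\mu\nu}$ one has
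\[
\tfrac12\bar\psi_\mu\g^{3a}\g^\mu\lambda=-Y^{3a}+\tfrac12\bar\psi_b\g^{3ab}\lambda_-\ ,\qquad
{\star Y}^{3a}=\tfrac12\bar\psi_b\g^{3ab}\,\ii\lambda_+\ .
\]
By \eqref{gaugino}, the gravitino term is therefore $-rY^{3a}-\sigma\,{\star Y}^{3a}$. This turns $F$ into $\widehat F$ and completes the derivation of \eqref{theta}.

\subsection{Invariance of the action}

Let $\phi$ denote all fields of the Poincar\'e theory. Suppose that they obey the boundary conditions, but not necessarily the field equations. We show that $\delta_\e S=0$ for compactly supported $\e$, where $\delta_\e$ now means the Poincar\'e supersymmetry.

Multiply all fermions by a number $y\in[0,1]$. This preserves the Dirichlet conditions. Restore the Neumann conditions by changing the normal derivatives of the bosons, keeping their boundary values fixed. This gives a path $\phi_y$ with tangent vector $\dot\phi$. At $y=0$ we have $\delta_\e S=0$, since $\delta_\e S$ is odd in the fermions.

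Regard the variation $\delta S=\int{\cal E}\cdot\delta\phi+\theta$ as a one-form on field space, where ${\cal E}$ denotes the field equations. Taking its Lie derivative along $\delta_\e$ gives
\begin{equation}
\frac{\rm d}{{\rm d}y}\,\delta_\e S=\int{\rm d}^4x\Big(\delta_\e{\cal E}\cdot\dot\phi+{\cal E}\cdot\frac{\rm d}{{\rm d}y}\delta_\e\phi\Big)+\frac{\rm d}{{\rm d}y}\,\theta(\delta_\e\phi)+({\rm d}\theta)(\delta_\e\phi,\dot\phi)\ .
\end{equation}

In the first term, integrate by parts to free $\dot\phi$ of derivatives. The only differentiated fields in $\delta_\e\phi$ are bosons, each differentiated once. Their $\dot\phi$ vanishes on the boundary, so no boundary term arises. The resulting coefficient of $\dot\phi$ is the Euler-Lagrange derivative of $\delta_\e{\cal L}$. It is zero, because $\delta_\e{\cal L}$ is a total derivative.

By section~\ref{closure}, $\delta_\e\phi$ preserves the Dirichlet conditions all along the path, since this required only the auxiliary field equations. So does $\dot\phi$. In the other two terms we may therefore use \eqref{theta}. It has the form $\theta=\int\pi\cdot\delta q$, where the $q$ are boundary values of bosons. Along the path $\pi=0$, $\dot\pi=0$ and $\dot q=0$. Hence $\theta(\delta_\e\phi)=0$ and
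\[
({\rm d}\theta)(\delta_\e\phi,\dot\phi)=\int\big(\delta_\e\pi\cdot\dot q-\dot\pi\cdot\delta_\e q\big)=0\ .
\]
It follows that $\delta_\e S=0$ at $y=1$ as well.

\section{Completeness, rigid limit and examples}

\subsection{There are no other conditions of lowest order}\label{complete}

We use the gauge $N=-3$, $\nu=0$, $e_m{}^3=0$, and no longer assume $\g^a\psi_{a-}=0$. Any Lorentz covariant choice of half of the supersymmetries has the form $\e\in e^{\ii\beta}S_+$. We allow $\beta$ to depend on the scalars, and we use the $U(1)$ to rotate it into $\alpha$. Then $\e\in S_+$ and the scalars take values in ${\cal S}$. We consider all boundary conditions of the following kind. They are to be covariant under boundary Lorentz transformations and under a subalgebra $\h\subset\mathfrak g$.

\begin{itemize}
\item[(a)] The induced metric is free, and $A_m$ is free in $\h$. The scalars are free in a connected immersed submanifold $\Lambda\subset{\cal S}$ of any dimension $d$, whose projection to $M$ is an immersion with image $L$.
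\item[(b)] The fermions $\psi_\mu,\chi,\lambda$ obey linear algebraic conditions whose coefficients are functions on $\Lambda$. The number of independent conditions is half the number of components of $(\psi_a,\chi,\lambda)$. They may mix the three kinds of fermions.
\item[(c)] The remaining conditions give $\Theta_{ab}$, the part of $\hat\d_3z$ tangent to $L$ and the $\h$-part of $F_{a3}$ as arbitrary functions of the fields and of the other first derivatives of the bosons. The projections are defined by $g$ and $r$.
\end{itemize}

Counting a fermion bilinear as one derivative, this excludes derivative corrections to the Dirichlet conditions. We require that the supersymmetry variations of (a) and (b), including any compensating Lorentz and $U(1)$ rotations, vanish by (a), (b) and (c). The conditions of section 3 belong to this class. We now show that they exhaust it, assuming neither a superfield form nor an action.

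\paragraph{Step 1: the spin-$\frac12$ fields.} The conditions (b) cannot contain $\psi_{a+}$ or $\psi_3$, whose variations contain arbitrary derivatives of $\e$. So the allowed values of $(\psi_{a-},\chi,\lambda)$ form a real space of dimension $2(n+\dim\mathfrak g)$. By Lorentz covariance, its projection to $P_L(\chi,\lambda)$ is $U\otimes P_LS_-$ for some real subspace $U\subset TM\oplus\mathfrak g_{\mathbb C}$. Clearly $\dim U\le n+\dim\mathfrak g$.

Set the fermions to zero and define $H_a$ by $\frac12\g^{bc}F_{bc}\,\e=H_a\tau^a\e$. The vector and scalar parts of $\delta\chi$ and $\delta\lambda$ in \eqref{bulkrules} give
\begin{equation}\label{inU}
\big(\sqrt2\,\hat\d_az\,,\ F_{a3}+iH_a\big)\in U\ ,\qquad\big(-\sqrt2\,i\,(\hat\d_3z^j+F^j)\,,\ D\big)\in U\ .
\end{equation}
At a given point of $\Lambda$, the values of $F^j$ and $D$ are fixed. We can freely choose $\hat\d_az\in TL$, $H_a\in\h$, the normal part of $\hat\d_3z$ and the $\h^\perp$-part of $F_{a3}$.

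Let $U_0=U\cap\mathfrak g_{\mathbb C}$, and let $U_1$ be the projection of $U$ to $TM$. Choosing $\hat\d_az=0$ shows that $\dim U_0\ge\dim\mathfrak g$. Moreover $U_1$ contains $TL$, and $iU_1$ projects onto the normal space of $L$. Hence $\dim U_1\ge\max(d,2n-d)$. Comparing with the upper bound on $\dim U$ gives
\begin{equation}
d=n\ ,\qquad U_1=TL\ ,\qquad\dim U_0=\dim\mathfrak g\ .
\end{equation}
Differences of vectors of the second kind in \eqref{inU} fill out $TL\oplus0$. So $U=TL\oplus U_0$, and $\chi$ does not mix with $\lambda$. The vectors of the first kind span $U$. The elements of $U_0$ are of the form $V+iH$ with $H\in\h$, and they are labelled by $H$ and the $\h^\perp$-part of $V$.

\paragraph{Step 2: the gravitino.} Since the bound on $\dim U$ is saturated, $\psi_{a-}$ is determined by $\chi$ and $\lambda$. Covariance gives $\psi_{a-}=\g_a\ii\,\rho(\chi,\lambda)$, where $\rho$ is a real linear function on $U$. For vanishing fermions, the gauge $\nu=0$ requires $\eta_+=-\frac12(\Re\cW)\e$. By \eqref{dkappa}, the variation of the gravitino condition then has the form
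\begin{equation}\label{key}
\big(\tfrac12\widehat\Theta_{ab}\g^b-\tfrac32\cA_a\ii\big)\e=\g_a(w+v_b\tau^b)\e=\big(w\g_a-v_a\ii+\varepsilon_{abc}v^b\g^c\big)\e\ .
\end{equation}
As $\widehat\Theta_{ab}$ is symmetric, this forces $v_a=0$, and then $\cA_a=0$.

Now $2v_a$ is the value of $\rho$ on the first vector in \eqref{inU}. These vectors span $U$, so $\rho=0$ and $\psi_{a-}=0$. By \eqref{Aeq}, $3\cA_a$ is the value of $\vartheta$ on $\hat\d_aX$, which is an arbitrary tangent vector of $\Lambda$. Hence $\Lambda$ is Legendrian. It is $\h$-invariant by covariance.

\paragraph{Step 3: the gaugini.} Now restore the fermions. No compensating Lorentz rotation is needed, since $\psi_{a-}=0$. No $U(1)$ rotation is needed either, since $\nu=0$ implies $\vartheta(\delta X)=0$. So $\delta\psi_{a-}=0$ has the form \eqref{key} exactly, with $\eta_+=(w+v_b\tau^b)\e$. Again it forces $\cA_a=0$.

All terms on the right of \eqref{Aeq} except the last one already vanish. Hence $r\bar\lambda\tau_a\lambda=0$ for all allowed $\lambda$. This means that $r(V,H')=r(V',H)$ for any two elements of $U_0$. Therefore $(rV)|_\h=\sigma H$ for some symmetric form $\sigma$ on $\h$. In terms of the gaugini, this is $\lambda_+\in\h$ together with \eqref{gaugino}.

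So far $\ell=\sigma-s$ may depend on the point of $\Lambda$. By \eqref{rulez} and \eqref{fierz}, the scalar part of $\delta(\zeta_-+\ii\,\ell\lambda_+)|_\h$ is
\[
\tfrac12\Delta|_\h-\tfrac1{4\sqrt2}(\d_i\ell)\,\bar\chi^i\lambda_+\ .
\]
Since $\Delta|_\h={\cal P}|_\h=0$, the form $\ell$ must be constant. It is invariant by covariance.

We have recovered the Dirichlet conditions \eqref{D}. Their variations vanish only if the Neumann conditions of section 3 hold. These determine the same quantities as (c), so they coincide with (c). This proves completeness.

\subsection{The rigid limit}

Restoring $M_P$, the Legendrian condition reads ${\rm d}\alpha=M_P^{-2}\Im(K_i{\rm d}z^i)$ on $L$. The differential equation of \cite{Bilal} for the boundary potential can be written as ${\rm d}B=-\Im(K_i{\rm d}z^i)$ on $L$. Thus
\begin{equation}
\alpha=-B/M_P^2+{\rm const}\ .
\end{equation}
As $M_P\to\infty$ the projector becomes constant. The second line of \eqref{poincare} then gives, up to conventions, the components of the superfield condition $\bar\phi_i=\phi^i$ of \cite{Bilal}. At finite $M_P$ the function $B$ also enters the tension of the boundary, which by \eqref{action} is $-2\Re\cW$.

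Every Lagrangian $L$ has Legendrian lifts, but in general they are covering spaces of $L$. The phase $e^{i\alpha}$ is a function on $L$ itself precisely when ${\cal S}$ has trivial holonomy on $L$. Where $K$ is globally defined, this is the Bohr-Sommerfeld condition
\begin{equation}\label{BS}
\oint\Im(K_i\,{\rm d}z^i)\in2\pi M_P^2\,\mathbb Z\qquad\hbox{for every loop in }L\ .
\end{equation}
If it fails, the boundary must carry an extra discrete label that specifies the sheet of $\Lambda$.

\subsection{Examples}

\paragraph{Circles.} For $K=|z|^2$, the condition $|z|^2=R^2$ is allowed in \cite{Bilal} for every $R>0$. Its lift is $\alpha=(R^2/M_P^2)\arg z+\alpha_0$. This is single-valued only if $R^2/M_P^2$ is an integer. On $\mathbb{CP}^1$ with $K=jM_P^2\log(1+|z|^2)$ and integer $j$, the number $jR^2/(1+R^2)$ must be an integer. This leaves $j-1$ values of $R$.

\paragraph{Vacua.} Let $L$ pass through a supersymmetric AdS$_4$ vacuum, whose radius is $1/|\cW|$. Constant scalars obey \eqref{poincare}, and the boundary is a hypersurface with $\Theta_{ab}=-\eta_{ab}\Re\cW$. By the Gauss equation its curvature is $-(\Im\cW)^2$. The constant in $\alpha$ thus sweeps out all tensions between $-2|\cW|$ and $2|\cW|$. A similar bound is known in five dimensions \cite{BB}.

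\paragraph{Unbroken gauge symmetries.} Suppose that a subalgebra $\h_0\subset\h$ fixes a point $z\in L$. Then $T_zM=T_zL\otimes\mathbb C$ is a real representation of $\h_0$, and the moment maps of $\h_0$ vanish at $z$. So, within the class of section~\ref{complete}, neither a chiral gauge symmetry nor one with a Fayet-Iliopoulos term at $z$ can remain unbroken on the boundary.

\section{Walls between different supergravities}

\subsection{The matching conditions}

Let several space-times, labelled by $p$, share the same boundary. Each has its own gravity multiplet, matter content and couplings. We describe each by $x^3\le0$, so that for two sides the second one is replaced by its mirror image. On each side we impose \eqref{gauge} and use the transformations of section~\ref{bdysusy}, with common free parameters.

Let $X^I$ now be the coordinates on the product of all scalar manifolds. Put $N=\sum_pN^{(p)}$ and $\mathfrak g=\bigoplus_p\mathfrak g^{(p)}$. The wall is specified by $\h\subset\mathfrak g$, an invariant symmetric form $\ell$ on $\h$, and a submanifold $\cC$ of half the dimension of the product. We require $\cC$ to be invariant under $\h$ and under simultaneous dilatations, and to satisfy
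\begin{equation}\label{cone}
\Im(N_I\,{\rm d}X^I)\big|_\cC=0\ .
\end{equation}
Thus $\cC$ is a Lagrangian cone. Since the metric $N_{I\bar J}$ is indefinite, we also require that $\cC$ be totally real. This is equivalent to non-degeneracy of its induced metric.

We can again choose holomorphic coordinates in which $\cC$ is $\Im X^I=0$, and then $N_I$ and $N_{I\bar J}$ are real on $\cC$. These coordinates mix the sides. This is harmless once $e_m{}^a$ and $\psi_{m+}$ are common to all sides. Indeed, the second line of \eqref{rules} then keeps its form under any holomorphic map $X\to X'$, with $P_L\Omega'=X'_IP_L\Omega^I$ and $\check F'=X'_I\check F^I-\frac12X'_{IJ}\bar\Omega^IP_L\Omega^J$.

We keep the matter conditions in \eqref{D}, and replace $\k_a=0$ by
\begin{equation}\label{Dwall}
e_m{}^a\ {\rm and}\ \psi_{m+}\ \hbox{are equal on all sides}\ ,\qquad\Xi_a\equiv\sum_p\big(N\k_a\big)^{(p)}=0\ .
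\end{equation}
The Neumann conditions are
\begin{equation}\label{Nwall}
\begin{gathered}
\sum_p\Big(N\widehat\Theta^\circ_{ab}-\tfrac1{\sqrt2}\,\bar\nu\g_{(a}\k_{b)}\Big)^{(p)}=0\ ,\qquad\Re\check F^I=0\ ,\\
\big(G_{a3}+\tfrac12\bar\k_a\zeta+\ell\,{\star\check F}_{a3}\big)\big|_\h=0\ ,
\end{gathered}
\end{equation}
where each $\zeta$ is paired with the $\k_a$ of its own side.

To prove supersymmetry, note first that \eqref{rules} preserves the equality of $e_m{}^a$ and $\psi_{m+}$. The matter conditions are preserved as before, by \eqref{rules}, \eqref{rulez}, \eqref{Nwall} and $\Delta|_\h={\cal P}|_\h=0$. For $\Xi_a$ we use $\delta_\e N^{(p)}=\frac1{\sqrt2}\bar\e\nu^{(p)}$, \eqref{rulek} and \eqref{fierz}. The scalar part of $\delta_\e\Xi_a$ is
\begin{equation}\label{wallscalar}
-\sum_p\Big(N\cA_a-\tfrac1{2\sqrt2}\,\bar\k_a\ii\nu\Big)^{(p)}\ .
\end{equation}

Now add the equations \eqref{Aeq} of all sides. The bosonic term vanishes by \eqref{cone}, and the last two terms vanish by \eqref{bilinears}. The term with the common $\psi_{a+}$ vanishes because $\sum_p\nu^{(p)}_+=N_I\Omega^I_+=0$. What is left states that \eqref{wallscalar} is zero.

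Hence $\delta_\e\Xi_a=V_{ab}\g^b\e$ for some $V_{ab}$. It is symmetric and traceless because $\g^a\Xi_a=0$. By \eqref{rulek} and \eqref{fierz}, it equals half of the first expression in \eqref{Nwall}. So all Dirichlet conditions are preserved.

The commutators have the same free parameters on all sides, by the last paragraph of section~\ref{bdysusy}. The argument of section~\ref{closure} therefore applies, with the vanishing of \eqref{wallscalar} in place of $\cA_a=0$. It shows that \eqref{Nwall} is preserved on solutions, to all orders in the fermions.

\subsection{Bosonic action and examples}

On each side, the bosonic Lagrangian contains $-\frac16NR-N_{I\bar J}\cD_\mu X^I\cD^\mu\bar X^J$. The Weyl invariant form of the boundary term in \eqref{action} is $-\frac13N\Theta+2\Re\cW$. Add these over all sides, and include $S_{\rm CS}(\ell)$.

Varying $X$ along $\cC$ and using \eqref{Feq} gives $-2N_{I\bar J}\,\delta X^I\Re\check F^J$. The traceless variation of the common metric gives $\sum_p(N\Theta^\circ_{ab})^{(p)}=0$. Its trace gives nothing new, by Weyl invariance. The gauge fields work as in section 4. So the bosonic part of \eqref{Nwall} follows from this action.

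As an example, take two theories without gauge fields and any Lagrangian $L\subset M^{(1)}\times M^{(2)}$, with boundary potential $B$. This is the folded form of a junction of \cite{Bilal}. Define $\cC$ by
\begin{equation}
N^{(1)}=N^{(2)}\ ,\qquad(z^{(1)},z^{(2)})\in L\ ,\qquad\alpha^{(1)}+\alpha^{(2)}=-B\ ,
\end{equation}
passing to a cover of $L$ if necessary. Then \eqref{cone} holds, since $\vartheta^{(1)}+\vartheta^{(2)}=0$. The induced metric is negative along the overall scale and along $\alpha^{(1)}-\alpha^{(2)}$, and positive on the directions orthogonal to these. So $\cC$ is totally real. Because $N^{(1)}=N^{(2)}$, the Einstein frame metric is continuous across the wall.

The angle $\alpha^{(1)}-\alpha^{(2)}$ enters the bosonic action only through $2\Re(\cW^{(1)}+\cW^{(2)})$. Extremizing over it gives the tension
\begin{equation}
T=\pm2\,\Big|\,e^{K^{(1)}/2}\,W^{(1)}+e^{iB}\,e^{K^{(2)}/2}\,\overline{W^{(2)}}\,\Big|\ .
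\end{equation}

As a check, let the second theory be the mirror image of one with the same $K$ and with superpotential $W'$, so that $W^{(2)}(\bar z)=-\overline{W'(z)}$. For $L=\{z^{(2)}=\bar z^{(1)}\}$ and $B=0$ we get $|T|=2e^{K/2}|W-W'|$. This is the known tension of a supersymmetric membrane across which the superpotential jumps \cite{membranes}. In the general case the two sides need not even have the same number of fields.

\section{Conclusions}

We have extended the boundary conditions of \cite{Bilal} to ${\cal N}=1$ supergravity with general chiral and vector multiplets. The Lagrangian submanifold and the boundary potential combine into one Legendrian submanifold, and the gauge sector adds a subalgebra and a Chern-Simons level. The resulting conditions are locally supersymmetric to all orders in the fermions. They follow from the invariant action \eqref{action}, and they are the only ones in the class of section~\ref{complete}.

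For walls we proved supersymmetry to all orders. We derived only the bosonic part of the matching conditions from an action, and we do not claim that they are the most general ones. We have not treated dynamical fields confined to the boundary, singular conditions such as Nahm poles, or gaugings under which $f_{AB}$ shifts. Well-posedness of the initial-boundary value problem and quantum anomalies are separate questions.

\appendix
\section{Spinor identities and the induced transformations}

The bilinears $\bar uu'$, $\bar u\ii u'$ and $\bar u\tau_au'$ are symmetric in the two spinors, and $\bar u\g_au'$ is antisymmetric. For $u,u'\in S_-$ and $\e,\e_1,\e_2\in S_+$, the four-dimensional Fierz identity reduces to
\begin{align}
u\,(\bar u'\e)&=\tfrac12(\bar u'\ii u)\,\ii\e-\tfrac12(\bar u'\g^au)\,\g_a\e\ ,\label{fierz}\\
\e_2\,(\bar\e_1u)-\e_1\,(\bar\e_2u)&=(\bar\e_2\g^a\e_1)\,\g_au\ .\label{fierz2}
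\end{align}

Define $\varepsilon^{abc}$ by $\tau^{abc}=\pm\varepsilon^{abc}$ on $S_\pm$. Then $\g^{ab}\e=\varepsilon^{abc}\tau_c\e$ and $\varepsilon_{abc}\g^{ab}\e=-2\tau_c\e$. The relation $\tau^{ab}\tau^c\k_c=0$ gives
\begin{equation}
\g_a\k_b-\g_b\k_a=-\varepsilon_{abc}\,\ii\k^c\ .
\end{equation}
Put $t_{ab}=\bar\k_a\ii\k_b$. The last equation and \eqref{fierz} imply
\begin{gather}
(\bar\k_a\g_bu)\,\g^{ab}\e=(\bar\k^a\ii u)\,\tau_a\e=-(\bar\e\k^a)\,\g_au\ ,\label{id1}\\
(\bar\k_b\g_a\k_c)\,\g^{bc}\e=(2t_{ab}-t\,\eta_{ab})\,\tau^b\e\ .\label{id2}
\end{gather}
Setting $u=\k^b$ in \eqref{fierz2} and multiplying by $\g_b$ gives
\begin{equation}\label{id3}
2(\bar\e\g^b\psi_{a+})\,\k_b=(\bar\psi_{a+}\k^b)\,\g_b\e-(\bar\e\k^b)\,\g_b\psi_{a+}\ .
\end{equation}
We now derive the fermionic rules of section~\ref{bdysusy}. The bosonic ones follow directly from \eqref{bulkrules}.

\paragraph{The field $\k_a$.} The variation of $e_a{}^m$ gives $-\frac12(\bar\e\g^b\psi_{a+})\k_b$, and the rotation gives $-\frac14(\bar\e\k^b)\g_b\psi_{a+}$. By \eqref{id3} their sum is $-\frac14(\bar\psi_{a+}\k^b)\g_b\e$. This proves \eqref{dkappa}. The symmetry of $\widehat\Theta_{ab}$ is the torsion equation $\omega_{a3b}-\omega_{b3a}=\frac12\bar\psi_a\g^3\psi_b$. Inserting \eqref{eta} gives \eqref{rulek}, whose $\g$-trace vanishes.

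\paragraph{The field $\psi_{m+}$.} In $e_a{}^m\delta_\e\psi_{m+}$, the $\k$-dependent part of the connection gives
\[
\tfrac1{16}\big(2\bar\k_b\g_c\k_a+\bar\k_b\g_a\k_c\big)\g^{bc}\e=\big(\tfrac14t_{ab}-\tfrac1{16}t\,\eta_{ab}\big)\tau^b\e\ ,
\]
by \eqref{id1} and \eqref{id2}. The rotation gives $\frac14(\bar\e\k^b)\g_b\k_a=-\frac14t_{ab}\tau^b\e$. The last term of \eqref{eta} gives $\frac1{16}t\,\tau_a\e$. The three contributions cancel.

\paragraph{The field $\Omega$.} The term with $\cA_a$ in $\cD_aX$ cancels the one in \eqref{eta}. The other two terms of \eqref{eta} are included in $\check F$. The remaining terms with $\k$ are complex linear in $P_L\Omega$, so it suffices to take $\Omega=u\in S_-$. Then $\cD_aX$ gives $\frac14(\bar\k^a\ii u)P_L\tau_a\e$ and the rotation gives $\frac14(\bar\e\k^a)P_L\g_au$. They cancel by \eqref{id1}.

\paragraph{The field $\lambda_+$.} The terms with $\k$ are $\frac14(\bar\k_a\g_b\lambda_-)\g^{ab}\e$ from $\widehat F_{ab}$, and $\frac14(\bar\e\k^a)\g_a\lambda_-$ from the rotation. They also cancel by \eqref{id1}.

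\paragraph{The field $\zeta_-$.} We have $P_L\zeta=fP_L\lambda$. The variation of $f$ is rearranged with
\[
P_L\lambda\,(\bar\chi P_L\e)=P_L\big(-\tfrac12\bar\chi P_L\lambda+\tfrac18\g^{\mu\nu}\,\bar\chi\g_{\mu\nu}P_L\lambda\big)\e\ .
\]
So \eqref{bulkrules} gives $\delta\zeta=\frac14\g^{\mu\nu}G_{\mu\nu}\e+\frac12\ii\Delta\e$, plus a real multiple of $\e$ that drops out of $\zeta_-$. The rotation adds $-\frac14(\bar\e\k^a)\g_a\zeta_+$, which equals $\frac14(\bar\k^a\zeta)\g_a\e$ by \eqref{id1}. This proves \eqref{rulez}.

\end{document}
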